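\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\shctl}{\textsc{sHCTL*}}
\newcommand{\hctl}{\textsc{HyperCTL*}}
\newcommand{\PDS}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\nx}{\mathsf{X}\,}
\newcommand{\un}{\mathbin{\mathsf{U}}}
\newcommand{\mt}{\curvearrowright}
\newcommand{\fc}{\mathsf{fc}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\prof}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Stack-Aware Hyperproperties\\ without Alternating Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Stack-Aware Hyperproperties without Alternating Automata}
\institute{}
\maketitle

\begin{abstract}
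The logic \shctl{} describes hyperproperties of recursive programs by comparing executions that push and pop at the same steps. Bajwa, Zhang, Chadha and Viswanathan proved that pushdown systems can be model checked against it, in time bounded by a tower of exponentials whose height is half the formula complexity, rounded up. Their proof relies on translations in both directions between visibly pushdown automata and alternating parity automata with jumps. We prove the same bound using only nondeterministic B\"uchi automata on nested words. The main step is a direct construction that makes such an automaton report, at every position, whether it accepts the rest of the input. It consists of three local equations and one application of Ramsey's theorem. The only other result we use is that B\"uchi pushdown emptiness is decidable in polynomial time.
\end{abstract}

\section{Introduction}

Security requirements such as non-interference constrain several executions of a program at once. They are called \emph{hyperproperties}~\cite{CS}, and the logic \hctl~\cite{CFKMRS} expresses them by quantifying over named executions. Model checking this logic is decidable for finite-state systems. It is undecidable for pushdown systems~\cite{PT}, the usual model of recursive programs.

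Bajwa, Zhang, Chadha and Viswanathan~\cite{BZCV} recovered decidability with the \emph{stack-aware} logic \shctl, in which the executions being compared share one sequence of stack operations. Their main theorem states that a sentence of formula complexity $r$ can be checked in deterministic time bounded by a tower of $\lceil r/2\rceil$ exponentials. Their proof uses two machine models. Nondeterministic visibly pushdown automata (NVPA) handle existential quantifiers, and one-way alternating jump automata (1-AJA) with parity acceptance handle negation and until. Two translations due to Bozzelli~\cite{Boz}, used as black boxes, connect the models. Most of the difficulty lies in the translation that removes alternation.

\para{Our contributions.}
We prove the main theorem of~\cite{BZCV}, for the whole logic and with the same time bound (Theorem~\ref{thm:main}), without either translation. The proof has one automaton model and needs no run trees, parity conditions or determinization of automata on infinite words.

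Call a nondeterministic automaton a \emph{tester} if its state at each position tells whether the remaining suffix is accepted. On testers, every Boolean or temporal connective costs one extra bit. An existential quantifier is a projection, which is cheap but may destroy the tester property. It therefore suffices to turn an arbitrary automaton back into a tester at the cost of one exponential (Lemma~\ref{lem:tester}). To do so we label each position with the set of states that accept the suffix from there. These sets satisfy a backward recurrence, so they are correct everywhere once they are correct infinitely often. Ramsey's theorem supplies infinitely many positions at which they can be checked.

We rely on two published results: Ramsey's theorem and polynomial-time emptiness for B\"uchi pushdown automata. Everything else is proved below. The lower bound of~\cite{BZCV} is a separate theorem, which we do not revisit.

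\para{Related work.}
From~\cite{BZCV} we keep the encoding of tuples of paths as words, the treatment of the existential quantifier, and the induction on the parity of the formula complexity. That scheme extends the finite-state algorithm of Finkbeiner, Rabe and S\'anchez~\cite{FRS}. Kuske, Winter and Zimmermann~\cite{KWZ} recently gave another route for the linear-time fragment \textsc{sHLTL}. It projects and complements visibly pushdown automata along a quantifier prefix, with complementation taken from~\cite{AM04,LMS}, and it does not treat quantifiers under temporal operators. Gutsfeld, M\"uller-Olm and Ohrem~\cite{GMO} model check asynchronous hyperproperties of recursive programs, again using Bozzelli's automata. Weinert~\cite{Wei} avoids Bozzelli's translation for a logic of single traces, by translating 1-AJA to tree automata instead.

The ingredients of our construction are classical. Testers were used for CTL* by Kesten and Pnueli~\cite{KP}, and the rule for until is that of the usual tableau~\cite{VW}. On ordinary words, the prophetic automata of Carton and Michel~\cite{CM} are close relatives of testers. Combining transition profiles with Ramsey's theorem is B\"uchi's method of complementation~\cite{Buc,SVW}. Friedmann, Klaedtke and Lange~\cite{FKL} adapted it to inclusion of visibly pushdown automata, and theirs is the work closest to Lemma~\ref{lem:tester}. Summaries of matched calls come from~\cite{AM04}, and the successor that skips them from~\cite{AEM}. Testers of exponential size could also be extracted from Bozzelli's translations. What we add is a short direct construction, which treats all suffixes at once, and the observation that it can replace alternation in the decision procedure.

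\section{Motivation}

Consider the following branching form of noninference, written with the usual abbreviations:
\[
A\,\forall\pi.\ \s{G}\ \exists\pi'.\ \bigl(\nx\s{G}\,\lambda_{\pi'}\ \wedge\ \s{G}(\ell_\pi\leftrightarrow \ell_{\pi'})\bigr).
\]
It says that at every moment the program could switch to the dummy secret input $\lambda$ without changing the public output $\ell$ or its stack accesses. An automaton for the subformula $\exists\pi'.(\cdots)$ answers this question at one moment, but the enclosing $\s{G}$ asks it at all moments.

One could guess all the answers and exclude wrong guesses by complementation. Done directly, this costs two exponentials: one to recognize a false claim of acceptance, and another to say that there is no such claim. Alternation is used in~\cite{BZCV} to pay only once. A tester also pays only once, because a single Ramsey factorization of the input serves all of its suffixes.

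\section{Stack-aware Hyper Computation Tree Logic (\shctl)}

This section recalls the definitions of~\cite{BZCV}, with lighter notation.

\para{Strings.}
We write $w=w_0w_1\cdots$, $w[i{:}j]=w_i\cdots w_{j-1}$ and $w[i{:}]=w_iw_{i+1}\cdots$. In a \emph{pushdown alphabet}, each letter has a \emph{kind}: $\s{call}$, $\s{int}$ (internal) or $\s{ret}$ (return). A finite word is \emph{well matched} if its calls and returns form a balanced sequence of brackets. We write $i\mt j$, and call $i$ and $j$ \emph{matched}, if $i<j$, $w_i$ is a call, $w_j$ is a return, and $w[i{+}1{:}j]$ is well matched. Matched pairs are disjoint and do not cross. A call or return in no pair is \emph{pending}. The pairs of a factor of $w$ are the pairs of $w$ that lie within it, so a matched return of $w$ may be pending in a suffix.

\subsection{Pushdown Systems}

A \emph{pushdown system} $\PDS=(S,\Gamma,s_{\s{in}},\Delta,L)$ has finite sets $S$ of control states and $\Gamma$ of stack symbols, an initial state $s_{\s{in}}$, a labeling $L:S\to 2^{\s{AP}}$, and a finite set $\Delta$ of transitions. A transition $\delta$ has a kind and leads from a control state $\s{src}(\delta)$ to a control state $\s{tgt}(\delta)$. A call pushes a symbol $\s{sym}(\delta)\in\Gamma$. A return pops $\s{sym}(\delta)$, which must be on top of the stack. An internal transition leaves the stack alone.

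A \emph{configuration} is a pair in $S\times\Gamma^*$, and the initial one is $c_{\s{in}}=(s_{\s{in}},\varepsilon)$. A \emph{path} $\sigma$ is an infinite sequence of configurations, each obtained from its predecessor by a transition. These transitions form its \emph{trace} $\s{tr}(\sigma)\in\Delta^\omega$, and their kinds form its \emph{stack access pattern}, or just \emph{pattern}.

\subsection{Syntax of \shctl}

Formulas $\theta$ and \emph{cognate formulas} $\psi$ are given by
\[
\theta::=E\psi\mid\neg\theta\mid\theta\vee\theta,\qquad
\psi::=a_\pi\mid\neg\psi\mid\psi\vee\psi\mid\nx\psi\mid\psi\un\psi\mid\exists\pi.\,\psi,
\]
where $a\in\s{AP}$ and $\pi$ is a path variable. We consider only \emph{sentences}, in which all variables are bound. An occurrence of a subformula has \emph{depth} $m$ if it lies under $m$ path quantifiers. We rename variables so that a quantifier at depth $m$ binds $\pi_{m+1}$.

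\subsection{Semantics of \shctl}

An \emph{$m$-environment} is a tuple $\Pi=(\rho,\sigma_1,\dots,\sigma_m)$, where $\rho\in\{\s{call},\s{int},\s{ret}\}^\omega$ and each $\sigma_l$ is a path with pattern $\rho$. The environment $\Pi[i{:}]$ drops the first $i$ entries of every component. Let $\start(\Pi)$ be the first configuration of $\sigma_m$, or $c_{\s{in}}$ if $m=0$. Cognate formulas of depth $m$ are evaluated in $m$-environments:
\[
\begin{array}{lcl}
\Pi\models a_{\pi_l} &\text{ iff }& a\in L(s),\text{ where $s$ is the first control state of }\sigma_l;\\
\Pi\models\nx\psi &\text{ iff }& \Pi[1{:}]\models\psi;\\
\Pi\models\psi_1\un\psi_2 &\text{ iff }& \text{for some $i$, }\Pi[i{:}]\models\psi_2\text{ and }\Pi[j{:}]\models\psi_1\text{ for all }j<i;\\
\Pi\models\exists\pi_{m+1}.\,\psi &\text{ iff }& (\Pi,\sigma)\models\psi\text{ for some path $\sigma$ from $\start(\Pi)$}\\
&&\text{with pattern }\rho.
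\end{array}
\]
Finally, $\PDS\models E\psi$ iff $(\rho)\models\psi$ for the pattern $\rho$ of some path from $c_{\s{in}}$. Negation and disjunction have their usual meaning at both levels.

\section{A Decision Procedure for \shctl}

We build an automaton for each cognate subformula and finish with an emptiness test. Section~\ref{sec:aut} defines automata and testers and deals with the connectives. Section~\ref{sec:tester} turns automata into testers. Section~\ref{sec:algo} deals with the quantifier and assembles the algorithm.

\subsection{Automata on Pushdown Alphabets}\label{sec:aut}

We use a variant of nested word automata~\cite{AM09}, in which a run is a labeling of positions subject to local checks.

\begin{definition}[Automaton]
An \emph{automaton} over a pushdown alphabet $\Sigma$ is a tuple $\A=(Q,T,M,I,F)$ with $Q$ finite, $T\subseteq Q\times\Sigma\times Q$, $M\subseteq(T\cup\{\bot\})\times T$ and $I,F\subseteq Q$. Its \emph{size} is $|Q|$. A \emph{run} on a finite or infinite word $w$ is a sequence of states $q_0q_1\cdots$, starting anywhere in $Q$, such that the triples $t_i=(q_i,w_i,q_{i+1})$ satisfy
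\begin{itemize}
\item $t_i\in T$ for every position $i$;
\item $(t_i,t_j)\in M$ if $i\mt j$, and $(\bot,t_j)\in M$ if $j$ is a pending return.
\end{itemize}
A run is \emph{fair} if it visits $F$ infinitely often. The language $\lang(\A)$ consists of the infinite words that have a fair run with $q_0\in I$.
\end{definition}

An automaton can be run as a B\"uchi NVPA: push $t_i$ at each call, and consult $M$ at each return, with $\bot$ as the bottom of the stack. So the standard emptiness test for B\"uchi pushdown automata applies.

\begin{theorem}[\cite{BEM,AM04}]\label{thm:empty}
Whether $\lang(\A)=\emptyset$ is decidable in time polynomial in $|Q|$ and $|\Sigma|$.
\end{theorem}

We may require a run to visit each of $F_0,\dots,F_{p-1}$ infinitely often, at the cost of a factor $p$ in size. As usual, add a counter modulo $p$ that advances from $l$ when the state is in $F_l$, and require that it advance from $0$ infinitely often.

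\begin{definition}[Tester]
An automaton is a \emph{tester} for $K\subseteq\Sigma^\omega$ if every $w\in\Sigma^\omega$ has a fair run, and every fair run $q_0q_1\cdots$ on $w$ satisfies
\[
q_i\in I\iff w[i{:}]\in K\qquad\text{for all } i.
\]
\end{definition}

Taking $i=0$ shows that a tester for $K$ accepts exactly $K$. We apply the temporal connectives to languages in the natural way: $w\in\nx K$ if $w[1{:}]\in K$, and $w\in K_1\un K_2$ if some $i$ has $w[i{:}]\in K_2$ and $w[j{:}]\in K_1$ for all $j<i$.

\begin{lemma}\label{lem:closure}
Let $K_1,K_2$ be accepted by automata of size at most $N_1,N_2\geq1$.
\begin{enumerate}
\item[(a)] $\nx K_1$ has an automaton of size at most $2N_1$. Both $K_1\cup K_2$ and $K_1\cap K_2$ have automata of size at most $2N_1N_2$.
\item[(b)] If the given automata are testers, then $\Sigma^\omega\setminus K_1$ and $\nx K_1$ have testers of size at most $2N_1$, and $K_1\cup K_2$ and $K_1\un K_2$ have testers of size at most $6N_1N_2$.
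\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\cup$ take the disjoint union, and for $\cap$ the product with both fairness conditions. For $\nx K_1$, make a new state $q_*$ the only initial state. Add a transition $t=(q_*,a,q)$ for each letter $a$ and each formerly initial $q$. Add to $M$ the pair $(\bot,t)$, and the pair $(t,t')$ whenever $(\bot,t')\in M$. A return matched with the first letter is then treated as pending, as it is in $w[1{:}]$.

(b) Run the one or two testers in parallel, keeping their fairness conditions. Their states at position $i$ give the truth values $x_i$ of $w[i{:}]\in K_1$ and $y_i$ of $w[i{:}]\in K_2$. Add a bit $z_i$ to the state, and make a state initial iff this bit is $1$. In the four cases require, respectively,
\[
z_i=\neg x_i,\qquad z_i=x_{i+1},\qquad z_i=x_i\vee y_i,\qquad z_i=y_i\vee(x_i\wedge z_{i+1}).
\]
In the last case also require that $\neg z_i\vee y_i$ hold infinitely often. The correct truth values meet these requirements, and in the first three cases no others do. In the last case, if the until holds at $i$, the equation carries $z=1$ back from its witness to $i$. Conversely, if $z_i=1$, the equation keeps $x=z=1$ as long as $y=0$, and fairness forbids this to last forever.\qed
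\end{proof}

\subsection{From Automata to Testers}\label{sec:tester}

We use Ramsey's theorem~\cite{Ram} in the following form. If the two-element subsets of an infinite set are colored with finitely many colors, then some infinite subset has all its two-element subsets of one color.

\begin{lemma}\label{lem:tester}
For every automaton $\A$ of size at most $N\geq1$, there is a tester for $\lang(\A)$ of size at most $2^{7N^2}$.
\end{lemma}

\begin{proof}
Let $\A=(Q,T,M,I,F)$. For an infinite word $v$, let $\Acc(v)$ be the set of states from which $\A$ has a fair run on $v$. The tester $\B$ will hold $\Acc(w[i{:}])$ in its state at position $i$.

\para{Profiles.}
A \emph{profile} is a subset of $Q\times\{0,1\}\times Q$, viewed as a graph on $Q$ with edges marked $0$ or $1$. The profile $\prof{u}$ of a finite word $u$ has an edge $(p,\beta,q)$ for each run on $u$ from $p$ to $q$, where $\beta=1$ iff the run visits $F$ before its last position. For profiles $r,r'$ and $W\subseteq Q$, put
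\begin{align*}
r\cdot r'&=\{(p,\beta\vee\beta',q')\mid (p,\beta,q)\in r,\ (q,\beta',q')\in r'\},\\
r\cdot W&=\{p\mid (p,\beta,q)\in r,\ q\in W\}.
\end{align*}
Let $r^\omega$ be the set of states from which $r$ has a path with infinitely many edges marked $1$. If a word is split into factors without separating a matched pair, its runs are exactly the concatenations of runs on the factors. For such splittings,
\begin{gather}
\prof{uu'}=\prof{u}\cdot\prof{u'},\qquad \Acc(uv)=\prof{u}\cdot\Acc(v),\label{eq:prod}\\
\Acc(u_0u_1\cdots)=e^\omega\quad\text{if all $u_l$ are nonempty and have profile $e$}.\label{eq:omega}
\end{gather}
If $a$ is a call, $b$ is a return and $u$ is well matched, then $\prof{aub}=\s{wrap}(a,\prof{u},b)$. Here $\s{wrap}(a,r,b)$ has an edge from $p$ to $q'$ whenever $(p',\beta,q)\in r$ and $((p,a,p'),(q,b,q'))\in M$. The edge is marked $1$ iff $\beta=1$, $p\in F$ or $q\in F$.

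\para{Outer positions.}
Fix $w\in\Sigma^\omega$. Put $\nu(i)=j+1$ if $i\mt j$, and $\nu(i)=i+1$ if $i$ is not a matched call. The \emph{chain} of $i$ is $i,\nu(i),\nu(\nu(i)),\dots$. A position $l$ is \emph{inner} if $i<l\leq j$ for some pair $i\mt j$, and \emph{outer} otherwise. Since pairs do not cross, we have the following.
\begin{itemize}
\item The outer positions form the chain of $0$. The chain of any $i$ contains all outer positions from $i$ onward.
\item The inner positions are those on the segments $i+1,\nu(i+1),\dots,j$ for $i\mt j$. On such a segment only $j$ is a matched return.
\item A call $i$ is matched iff $i+1$ is inner. A return $j$ is matched iff $j$ is inner.
\end{itemize}

The automaton $\B$ recognizes outer positions with a bit $o_i$. It checks that $o_{i+1}\leq o_i$ unless $i$ is a matched return, and that $o_{i+1}=0$ and $o_{j+1}\leq o_i$ whenever $i\mt j$. (The checks for calls and internal letters go in its transitions, and those for pending returns and pairs in its matching relation.) The indicator of the outer positions passes these checks. It is the only sequence with infinitely many $1$s that does. Indeed, the checks give $o_{\nu(i)}\leq o_i$ unless $i$ is a matched return. So $o$ is $0$ on every inner segment and is nonincreasing on the chain of $0$.

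\para{The tester.}
Besides $o_i$, the state of $\B$ at position $i$ holds
\begin{itemize}
\item a bit saying whether $i$ is a \emph{cut}, which may be set only if $o_i=1$;
\item a profile $e$, the same at all positions;
\item a profile $h_i$ and a set $W_i\subseteq Q$.
\end{itemize}
This makes at most $2^{2+4N^2+N}\leq2^{7N^2}$ states. A state is initial iff $W_i\cap I\neq\emptyset$. A run is fair iff it has infinitely many cuts, so on a fair run the bits $o_i$ are correct and all cuts are outer.

A \emph{stop} is a cut or a matched return. Write $r_i$ for $\s{wrap}(w_i,h_{i+1},w_j)$ if $i\mt j$, and for $\prof{w_i}$ if $i$ is not a matched call. At every position $i$, $\B$ checks
\begin{align}
&h_i=\prof{\varepsilon}\ \text{ if $i$ is a stop},\qquad h_i=r_i\cdot h_{\nu(i)}\ \text{ otherwise};\label{eq:h}\\
&W_i=r_i\cdot W_{\nu(i)};\label{eq:W}\\
&r_i\cdot h_{\nu(i)}=e\ \text{ and }\ W_i=e^\omega\ \text{ if $i$ is a cut}.\label{eq:cut}
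\end{align}
If $i\mt j$, these conditions involve only the transitions at $i$ and $j$, and the matching relation checks them. Otherwise they involve only the transition at $i$, and the transition relation checks them. It can tell that this case applies, and whether $i$ is a stop, from the letter and the bits.

\para{The intended values.}
Take any infinite set of outer positions as the cuts. Let $\s{stop}(i)$ be the first stop on the chain of $i$; it comes no later than the first cut from $i$ onward. The \emph{intended values} are
\[
h_i=\prof{w[i{:}\s{stop}(i)]},\qquad W_i=\Acc(w[i{:}]).
\]
If $i\mt j$ then $\s{stop}(i+1)=j$. So the intended values give $r_i=\prof{w[i{:}\nu(i)]}$ for every $i$. Splitting $w[i{:}]$ at position $\nu(i)$ of $w$ separates no pair of $w[i{:}]$. Hence, by~\eqref{eq:prod}, the intended values satisfy \eqref{eq:h} and~\eqref{eq:W}. If $i<i'$ are consecutive cuts, then $\s{stop}(\nu(i))=i'$, and so the intended values also give
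\begin{equation}\label{eq:block}
r_i\cdot h_{\nu(i)}=\prof{w[i{:}i']}.
\end{equation}

\para{Every word has a fair run.}
Color each pair $i<i'$ of outer positions with $\prof{w[i{:}i']}$. By Ramsey's theorem, some infinite set of outer positions has all its pairs of one color $e$. Take these positions as the cuts and use the intended values. Splitting at outer positions separates no matched pair, so \eqref{eq:cut} follows from \eqref{eq:block} and~\eqref{eq:omega}.

\para{Every fair run is correct.}
Consider any fair run, with its set of cuts. Equation~\eqref{eq:h} fixes $h$ at the cuts, and elsewhere determines $h_i$ from values at later positions, up to the next cut. By backward induction from each cut, every $h_i$ has its intended value. By \eqref{eq:block} and~\eqref{eq:cut}, every factor between consecutive cuts therefore has profile $e$. So \eqref{eq:cut} and~\eqref{eq:omega} give $W_i=e^\omega=\Acc(w[i{:}])$ at each cut $i$. A second backward induction, using~\eqref{eq:W}, gives $W_i=\Acc(w[i{:}])$ for all $i$. Thus the state at $i$ is initial iff $w[i{:}]\in\lang(\A)$.\qed
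\end{proof}

\subsection{Algorithm for \shctl}\label{sec:algo}

Fix a pushdown system $\PDS$ and a sentence $\theta$, both of size at most $n$, where $n\geq2$. Let $\Sigma[m]$ be the set of tuples $(\tau,\delta_1,\dots,\delta_m)$ in which $\tau$ is a kind and the $\delta_l$ are transitions of $\PDS$ of that kind. The kind of such a letter is $\tau$. For $\Pi=(\rho,\sigma_1,\dots,\sigma_m)$, let $\enc(\Pi)\in\Sigma[m]^\omega$ be the word with tracks $\rho,\s{tr}(\sigma_1),\dots,\s{tr}(\sigma_m)$. Note that $\enc(\Pi[i{:}])=\enc(\Pi)[i{:}]$.

\begin{lemma}\label{lem:exists}
Let $\A$ be an automaton of size $N$ over $\Sigma[m+1]$. There is an automaton of size at most $2nN$ over $\Sigma[m]$ that, for every $m$-environment $\Pi=(\rho,\sigma_1,\dots,\sigma_m)$, accepts $\enc(\Pi)$ iff $\A$ accepts $\enc(\Pi,\sigma)$ for some path $\sigma$ from $\start(\Pi)$ with pattern $\rho$.
\end{lemma}

\begin{proof}
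A sequence $\delta_0\delta_1\cdots\in\Delta^\omega$ is the trace of a path from $\start(\Pi)$ with pattern $\rho$ iff
\begin{enumerate}
\item[(i)] each $\delta_i$ has kind $\rho_i$, and $\s{tgt}(\delta_i)=\s{src}(\delta_{i+1})$;
\item[(ii)] $\s{src}(\delta_0)$ is the control state of $\start(\Pi)$;
\item[(iii)] $\s{sym}(\delta_i)=\s{sym}(\delta_j)$ whenever $i\mt j$ in $\rho$;
\item[(iv)] for each pending return $j$ of $\rho$, we have $m\geq1$ and $\s{sym}(\delta_j)=\s{sym}(\s{tr}(\sigma_m)_j)$.
\end{enumerate}
Indeed, a matched return must pop what its call pushed, and the $l$th pending return must pop the $l$th symbol of the starting stack. If $m=0$, that stack is empty. If $m\geq1$, the path $\sigma_m$ has the same starting stack and pattern, so the symbol exists and $\sigma_m$ pops it at the same step.

The new automaton holds at position $i$ a state $q_i$ of $\A$, a guessed transition $\delta_i$, and a flag. It checks that $q_0q_1\cdots$ is a run of $\A$ on the input extended by the track $\delta_0\delta_1\cdots$, and inherits fairness from $\A$. Its transitions check~(i), and its matching relation checks (iii) and~(iv). A state is initial if $q_i$ is initial and the flag is set. When the flag is set, the transition compares $\s{src}(\delta_i)$ with the source state on track $m$ of the input, or with $s_{\s{in}}$ if $m=0$. This enforces~(ii), and the flag may be left unset afterwards.\qed
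\end{proof}

The running time depends on the following measure.

\begin{definition}[Formula complexity~\cite{BZCV}]
Let $\s{odd}(p)$ and $\s{even}(p)$ be the least odd and the least even integer that is at least $p$. Then
\[
\begin{array}{l@{\qquad}l}
\fc(a_\pi)=0, & \fc(\psi_1\vee\psi_2)=\max(\fc(\psi_1),\fc(\psi_2)),\\
\fc(\nx\psi)=\fc(\psi), & \fc(\psi_1\un\psi_2)=\s{even}(\max(\fc(\psi_1),\fc(\psi_2))),\\
\fc(\neg\psi)=\s{even}(\fc(\psi)), & \fc(\exists\pi.\,\psi)=\fc(E\psi)=\s{odd}(\fc(\psi)),\\
\fc(\neg\theta)=\fc(\theta), & \fc(\theta_1\vee\theta_2)=\max(\fc(\theta_1),\fc(\theta_2)).
\end{array}
\]
\end{definition}

An automaton over $\Sigma[m]$ \emph{captures} a formula $\psi$ of depth $m$ if, for every $m$-environment $\Pi$, it accepts $\enc(\Pi)$ iff $\Pi\models\psi$. Nothing is required on words that encode no environment. Define increasing sequences $B_k$ and $N_k$ by
\[
B_1=6n,\qquad N_k=B_k^{\,n},\qquad B_{k+1}=2^{7N_k^2}.
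\]

\begin{lemma}\label{lem:main}
Let $\psi$ be a cognate subformula of $\theta$ with $\fc(\psi)\leq2k-1$. Then $\psi$ is captured by an automaton of size at most $B_k^{|\psi|}\leq N_k$, which is a tester if $\fc(\psi)$ is even.
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $k$ at once. Since $\enc$ commutes with taking suffixes, each language operation of Lemma~\ref{lem:closure} captures the corresponding connective.

An atom $a_{\pi_l}$ has a tester with two states, both in $F$. The state is a bit, initial when it is $1$, and each transition checks that the bit is the value of $a$ at the source state on track $l$.

If $\fc(\psi)$ is odd, the main connective of $\psi$ is $\vee$, $\s{X}$ or $\exists$. Apply Lemma~\ref{lem:closure}(a) or Lemma~\ref{lem:exists} to the automata for the immediate subformulas.

If $\fc(\psi)$ is even and $\psi$ is not an atom, the main connective is $\neg$, $\vee$, $\s{X}$ or $\s{U}$. Immediate subformulas of even complexity already have testers. One of odd complexity has complexity at most $2k-3$. So it has an automaton of size at most $N_{k-1}$, which Lemma~\ref{lem:tester} turns into a tester of size at most $B_k$. Now apply Lemma~\ref{lem:closure}(b).

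In both cases, the automaton used for an immediate subformula $\psi'$ has size at most $B_k^{|\psi'|}$. The last step multiplies these bounds together, with a further factor of at most $6n\leq B_k$. This gives $B_k^{|\psi|}$.\qed
\end{proof}

We can now prove the main theorem of~\cite{BZCV}. As there, let $g_c(0,n)=cn\log n$ and $g_c(k+1,n)=2^{g_c(k,n)}$.

\begin{theorem}\label{thm:main}
Given a pushdown system $\PDS$ and an \shctl{} sentence $\theta$, both of size at most $n$, deciding whether $\PDS\models\theta$ is in $\bigcup_c\s{DTIME}\bigl(g_c(\lceil\fc(\theta)/2\rceil,n)\bigr)$.
\end{theorem}

\begin{proof}
Let $k=\lceil\fc(\theta)/2\rceil$. The sentence $\theta$ is a Boolean combination of at most $n$ sentences $E\psi$ with $\fc(\psi)\leq2k-1$, and we decide each separately. Apply Lemma~\ref{lem:exists}, with $m=0$, to the one-state automaton that accepts all of $\Sigma[1]^\omega$. The result accepts exactly the patterns of paths from $c_{\s{in}}$. Intersect it with the automaton for $\psi$ from Lemma~\ref{lem:main}. The intersection has size at most $4nN_k$, and it is nonempty iff $\PDS\models E\psi$. Theorem~\ref{thm:empty} decides this.

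Every alphabet used has at most $3n^n\leq N_1$ letters. Every construction above takes time polynomial in the alphabet size and in its stated size bound; in particular, $e^\omega$ is found by searching for reachable cycles through an edge marked $1$. The total time is thus at most $N_k^d$ for an absolute constant $d\geq4$.

Since $n\geq2$, we have $N_1^d=(6n)^{dn}\leq g_{4d}(1,n)$. Since $N_l\geq7n$ for all $l\geq1$,
\[
N_{l+1}^d=2^{7dnN_l^2}\leq2^{dN_l^3}\leq2^{N_l^d}.
\]
By induction, $N_k^d\leq g_{4d}(k,n)$.\qed
\end{proof}

\section{Conclusions}

We have shown that \shctl{} can be model checked within the bound of~\cite{BZCV} using nondeterministic B\"uchi automata alone. Connectives and quantifiers are handled by local checks. The only further construction is Lemma~\ref{lem:tester}, which certifies acceptance or rejection of all suffixes with one Ramsey factorization. That lemma does not mention the logic, so it may be useful for other logics on nested words in which automata-definable properties occur under temporal operators.

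\end{document}
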